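\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{\bf The degree threshold for coloring the squares of sparse graphs with $2\Delta$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square $G^2$ of a graph $G$ is obtained by joining every two vertices at distance 2, and $\mad(G)$ denotes the largest average degree of a subgraph of $G$. For an integer $c\ge2$, let $h(c)$ be the least integer such that $G^2$ is $2\Delta(G)$-choosable whenever $\mad(G)<4-\frac1c$ and $\Delta(G)\ge h(c)$.

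Kim and Park proved that $2c+2\le h(c)\le 14c-7$ and asked for the true value.

We determine $h(c)$ up to an additive constant by showing that $h(c)=2c+O(1)$. We also prove that $h(c)\le 8c-2$ for every $c\ge2$, and that $8c-2$ is the exact threshold for $G^2$ to be $(2\Delta(G)-1)$-degenerate. Finally, we show that $h(c)\ge 2c+4$ for infinitely many $c$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. Given a list $L(v)$ of colors for each vertex $v$ of a graph $G$, an {\em $L$-coloring} is a proper coloring in which every vertex gets a color from its own list. If such a coloring exists whenever all lists have size $k$, then $G$ is {\em $k$-choosable}. The least such $k$ is the {\em list chromatic number} $\chi_\ell(G)$, and it is at least the chromatic number $\chi(G)$. A graph is {\em $k$-degenerate} if each nonempty subgraph has a vertex of degree at most $k$. Such a graph is $(k+1)$-choosable.

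Two distinct vertices are adjacent in the {\em square} $G^2$ when they are adjacent or have a common neighbor in $G$. We write $\Delta(G)$ for the maximum degree, and $\mad(G)$ for the maximum of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

Many results bound $\chi_\ell(G^2)$ in terms of these two parameters; see the survey \cite{Cranston}. Bonamy, L\'ev\^eque and Pinlou \cite{BLP1} showed that $\mad(G)<4-\frac1c$ implies $\chi_\ell(G^2)\le\Delta(G)+O(c)$. Charpentier \cite{Charpentier} conjectured that $\mad(G)<4$ implies $\chi(G^2)\le2\Delta(G)$ once $\Delta(G)$ is large. Kim and Park \cite{KP} refuted this conjecture, and proved that its conclusion holds when $\mad(G)$ is bounded away from 4.

\begin{theorem}[\cite{KP}]\label{thm-KP}
For every integer $c\ge2$, each graph $G$ with $\mad(G)<4-\frac1c$ and $\Delta(G)\ge14c-7$ has $\chi_\ell(G^2)\le2\Delta(G)$.
\end{theorem}

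Let $h(c)$ be the least integer that can replace $14c-7$ in this statement. Kim and Park showed that $h(c)\ge2c+2$, even for ordinary coloring, and posed the problem of finding $h(c)$ or narrowing the gap. We know of no later improvement of either bound. Our main result solves their problem up to an additive constant, for both ordinary and list coloring.

\begin{theorem}\label{main-thm}
There is an absolute constant $K$ such that, for every integer $c\ge2$, each graph $G$ with $\mad(G)<4-\frac1c$ and $\Delta(G)\ge2c+K$ has $\chi_\ell(G^2)\le2\Delta(G)$.
\end{theorem}

Our constant $K$ is very large, and we do not compute it. The next result has a short proof and improves Theorem~\ref{thm-KP} for every $c$. It also shows that Theorem~\ref{main-thm} cannot be obtained from degeneracy.

\begin{theorem}\label{thm-deg}
For every integer $c\ge2$, if $\mad(G)<4-\frac1c$ and $\Delta(G)\ge8c-2$, then $G^2$ is $(2\Delta(G)-1)$-degenerate. This statement is false with $8c-3$ in place of $8c-2$.
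\end{theorem}

In the other direction, we show that $h(c)\ge2c+3$ for $c\ge3$, and that $h(c)\ge2c+4$ when $c\ge17$ and $c\equiv2\pmod3$. Hence
\[
2c+3\le h(c)\le\min\{2c+K,\ 8c-2\}\qquad(c\ge3).
\]
The exact value remains open.

\begin{problem}
Determine $h(c)-2c$ for large $c$. Is it eventually periodic?
\end{problem}

\begin{remark}
The work that followed \cite{KP} concerns the whole class $\mad(G)<4$. Hocquard, Kim and Pierron \cite{HKP} proved that $\chi_\ell(G^2)\le3\Delta(G)+1$ in this class when $\Delta(G)\ge8$, and found members whose squares have cliques of order $\frac52\Delta(G)$. Cranston and Yu \cite{CY} showed that this clique order is optimal up to an additive constant. Kierstead, Yang and Yi \cite{KYY} proved the bound $(2k-1)\Delta(G)+2k+1$ when $2k-2<\mad(G)\le2k$. None of these results gives $2\Delta(G)$ colors in our range. A theorem of Yancey \cite{Yancey} gives far fewer colors, but only when $\Delta(G)$ is at least of order $c^4$.
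\end{remark}

Section~\ref{sec-con} contains the lower bounds. In Section~\ref{sec-main} we prove Theorem~\ref{main-thm} by discharging, and in Section~\ref{sec-deg} we prove Theorem~\ref{thm-deg}.

\section{Construction}\label{sec-con}

Write $[n]=\{1,\dots,n\}$. For a graph $G$, put
\[
\rho(G)=2|V(G)|-|E(G)|\qquad\text{and}\qquad\delta=\rho(G)/|V(G)|,
\]
so that the average degree is $4-2\delta$. Suppose that each edge can divide one unit between its ends, in nonnegative shares, so that every vertex gets $2-\delta$. Then each subgraph $H$ has at most $(2-\delta)|V(H)|$ edges, and so $\mad(G)=4-2\delta$.

The first graph is due to Kim and Park, who used it with $n=2c$.

\begin{construction}[\cite{KP}]
For $n\ge2$, the graph $G_n$ has vertices $u,v$ and $u_i,v_j,x_{ij}$ for $i,j\in[n]$. Its edges are $uv$, the edges $uu_i,vv_j,u_ix_{ij},v_jx_{ij}$ for $i,j\in[n]$, and the edges $x_{11}x_{ii}$ for $2\le i\le n$.
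\end{construction}

The second graph is built on a triangle instead of an edge.

\begin{construction}\label{con-two}
Let $m\ge3$. The graph $H_m$ contains a triangle $u_1u_2u_3$ and, for $i\in[3]$, a set $X_i=\{x_{i1},\dots,x_{im}\}$ and a set $Y_i$ of $m-2$ vertices. Join $u_i$ to all of $X_i$, and to all of $Y_j$ for both $j\ne i$. Then add
\begin{itemize}
\item a vertex with neighborhood $\{x_{1p},x_{2p},x_{3p}\}$ for each $p\in[m]$;
\item a vertex with neighborhood $\{x_{ip},x_{jq}\}$ whenever $i<j$ and $p\ne q$;
\item a vertex with neighborhood $\{x,y\}$ for each $i\in[3]$, $x\in X_i$ and $y\in Y_i$.
\end{itemize}
\end{construction}

Direct counting gives the following.
\begin{itemize}
\item $\Delta(G_n)=n+1$, $|V(G_n)|=n^2+2n+2$ and $\rho(G_n)=n+4$. The vertices $u,v,x_{11}$ and all $u_i,v_j$ form a clique of order $2\Delta(G_n)+1$ in $G_n^2$.
\item $\Delta(H_m)=3m-2$, $|V(H_m)|=6m^2-2m-3$ and $\rho(H_m)=2m+3$. The triangle and the six sets $X_i,Y_i$ form a clique of order $6m-3=2\Delta(H_m)+1$ in $H_m^2$.
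\end{itemize}

\begin{claim}
Each of $G_n$ and $H_m$ has maximum average degree equal to its average degree.
\end{claim}
\begin{proof}
In $G_n$, let $x_{ij}$ with $i\ne j$ take $1-\frac\delta2$ from each of its edges. Each edge $x_{11}x_{ii}$ gives $\frac1n$ to $x_{11}$ and the rest to $x_{ii}$. For all $i\in[n]$, let $x_{ii}$ take $\frac12(1+\frac1n-\delta)$ from each of $x_{ii}u_i$ and $x_{ii}v_i$. Let $u$ and $v$ take $\frac12$ from $uv$ and $\frac1n(\frac32-\delta)$ from each of their other edges. All these vertices now have $2-\delta$. What is left goes to the vertices $u_i,v_j$. They get equal amounts, and these must be $2-\delta$ because $|E(G_n)|=(2-\delta)|V(G_n)|$.

In $H_m$ we have $0<(m-1)\delta<1$. Let each vertex of $Y_i$ take $1-\frac\delta2$ from each of its two edges to the triangle. Let $u_i$ take $\frac12$ from each triangle edge, $\frac\delta2$ from each edge to a set $Y_j$, and $\frac1m(1-(m-1)\delta)$ from each edge to $X_i$. An added vertex of the first or second kind takes $2-\delta$ in equal parts from its edges. One of the third kind takes $1$ from its edge to $y$ and $1-\delta$ from its edge to $x$. What is left goes to $X_1\cup X_2\cup X_3$ in equal amounts, which again must be $2-\delta$.
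\end{proof}

Thus $\mad(G_n)<4-\frac1c$ exactly when $2c(n+4)>n^2+2n+2$. This holds for $n=2c+1$ if $c\ge3$, and so $h(c)\ge2c+3$ for $c\ge3$.

If $c\equiv2\pmod3$, put $m=(2c+5)/3$, so that $\Delta(H_m)=2c+3$. Then $\mad(H_m)<4-\frac1c$ exactly when $(3m-5)(2m+3)>6m^2-2m-3$, that is, when $m>12$. Hence $h(c)\ge2c+4$ for all such $c\ge17$.

\section{Proof of Theorem \ref{main-thm}}\label{sec-main}

Besides Hall's theorem, we use three known results. A {\em kernel} of a digraph is an independent set that contains an out-neighbor of every vertex outside it. Pairs of opposite arcs are allowed.

\begin{theorem}[\cite{Borodin,ERT}]\label{thm-Gallai}
If a connected graph has no $L$-coloring and $|L(v)|\ge d(v)$ for all $v$, then each of its blocks is complete or an odd cycle.
\end{theorem}

\begin{theorem}[Bondy, Boppana and Siegel; see \cite{AT,KY}]\label{thm-kernel}
If every induced subdigraph of a digraph has a kernel and $|L(v)|>d^+(v)$ for all $v$, then the underlying graph has an $L$-coloring.
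\end{theorem}

\begin{theorem}[Kelly and Postle \cite{KelP}]\label{thm-local}
Let $H$ be a graph of sufficiently large maximum degree, and let $\omega(v)$ be the order of a largest clique containing $v$. Then $H$ has an $L$-coloring provided that every vertex $v$ satisfies
\[
|L(v)|\ge\omega(v)+\log^{10}\Delta(H)\qquad\text{and}\qquad
|L(v)|\ge\tfrac{329}{330}(d(v)+1)+\tfrac1{330}\omega(v).
\]
\end{theorem}

Let $\eta=10^{-6}$, and let $K\ge28800/\eta$ be a sufficiently large constant. Suppose that $G$ is a counterexample, and put $D=\Delta(G)\ge2c+K$. Fix lists $L(v)$, each consisting of $2D$ integers, for which $G^2$ has no $L$-coloring. Choose a minimal set $C$ such that $F=G^2[C]$ has no $L$-coloring. Then
\[
e(v):=d_F(v)-2D\ge0\qquad\text{for all }v\in C.
\]

Delete all edges with no end in $C$, and then all vertices outside $C$ of degree at most 1. This does not change $F$. From now on $G=(V,E)$ is the resulting graph, and $W=V\setminus C$. We still have $\Delta(G)\le D$ and $\mad(G)<4-\frac1c$, so $\rho=\rho(G)$ satisfies
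\begin{equation}\label{eq-rho}
|V|<2c\rho.
\end{equation}

Unless another graph is named, the words {\em adjacent} and {\em neighbor} and the symbols $N$ and $d$ refer to $G$. Two vertices {\em see} each other if they are adjacent in $F$. Under a partial coloring, a color is {\em available} at $v$ if it lies in $L(v)$ and is not used on a vertex seen by $v$.

For $w\in V$, let $a(w)=|N[w]\cap C|-1$, where $N[w]=N(w)\cup\{w\}$. Thus $a(w)\le D$. For $v\in C$ we have
\begin{equation}\label{eq-union}
N_F(v)=\bigcup_{w\in N(v)}(N[w]\cap C)\setminus\{v\},\qquad\text{and so}\qquad d_F(v)\le\sum_{w\in N(v)}a(w).
\end{equation}

\begin{definition}
A vertex $w\in V$ is {\em heavy} if $a(w)\ge12$, and is a {\em hub} if $a(w)\ge D/8$. A vertex of $W$ is a {\em link} if it has degree 2, and a {\em triple} if it has degree 3. Let $n_h$ and $n_2$ be the numbers of hubs and links.

For $v\in C$, let $k(v)$, $\lambda(v)$, $\tau(v)$ and $\mu(v)$ count the hubs, links, triples and other vertices in $N(v)$, respectively. Let $N^*(v)$ and $\nu(v)$ be the union and the sum in \eqref{eq-union}, restricted to those $w$ that are not hubs.
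\end{definition}

Hubs are heavy, since $D$ is large. For $v\in C$ we have $|N^*(v)|\le\nu(v)$ and
\begin{equation}\label{eq-basic}
2D+e(v)\le k(v)D+\nu(v).
\end{equation}

We will prove that $|C|=O(n_2/D)$ and that $D\rho\le n_2+O(|C|)$. Together with \eqref{eq-rho}, these estimates give $D\le2c+O(1)$.

\begin{lemma}\label{lem-count}
Fewer than $6|C|$ edges have no link as an end. Moreover, $n_h\le96|C|/D$.
\end{lemma}
\begin{proof}
Let $m$ be the number of these edges, and let $W'$ be the set of vertices of $W$ that are not links. Since $W$ is independent, $3|W'|\le m$. Since $\mad(G)<4$, we get $m<2|C|+2|W'|\le2|C|+\frac23m$, and so $m<6|C|$. Each hub is an end of at least $D/8$ of these edges, so $n_hD/8\le12|C|$.
\end{proof}

In the next lemma, vertices with two neighbors of large degree are treated as edges of a multigraph. This idea goes back to Borodin, Kostochka and Woodall \cite{BKW}, and was applied to squares in \cite{BLP2}.

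\begin{lemma}\label{lem-light}
Let $Y$ be the set of non-hubs $y\in C$ with $k(y)=2$ and $\nu(y)<\eta D$. Then $|Y|\le|C|/2$.
\end{lemma}
\begin{proof}
Suppose not. Regard each $y\in Y$ as an edge joining its two hub neighbors. By Lemma~\ref{lem-count}, this multigraph has more than $Dn_h/192$ edges. Take a bipartite submultigraph with at least half of the edges, and repeatedly delete vertices of degree less than $D/384$. We are left with a nonempty bipartite multigraph $B$ of minimum degree at least $D/384$. Let $U\subseteq Y$ be its edge set, and color $F-U$.

Let $y\in U$ have ends $u,u'$, with degrees $p\ge q$ in $B$. By \eqref{eq-union}, $y$ sees at most $(D-p+1)+(D-q+1)+\eta D$ colored vertices. So it has at least $p+q-2-\eta D$ available colors.

A vertex of $U$ seen by $y$ lies in $N^*(y)$ or shares an end with $y$ in $B$. Hence $d_{F[U]}(y)+1\le p+q+\eta D$. Now take a clique of $F[U]$ containing $y$, and consider its members outside $N^*(y)$. If all of them have $u'$ as an end, there are at most $q$ of them. Otherwise one of them, say $y'$, has $u$ but not $u'$ as an end. As $B$ is bipartite, those that do not have $u$ as an end share no end with $y'$, and so lie in $N^*(y')$. In both cases the clique has order at most $p+2\eta D$.

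Since $q\ge D/384$ and $D$ is large, we have
\[
q/330\ge3\eta D+2\qquad\text{and}\qquad q\ge3\eta D+2+\log^{10}(3D).
\]
Also $D/384-1\le\Delta(F[U])\le3D$. Thus Theorem~\ref{thm-local} colors $F[U]$ from the available colors, a contradiction.
\end{proof}

\begin{definition}
A vertex $x\in C$ is {\em plain} if $k(x)=1$ and $\mu(x)=0$. We then write $\hat x$ for its hub neighbor. A plain vertex $x$ is {\em poor} if $\tau(x)=1$.
\end{definition}

A plain vertex has at most one neighbor in $C$, so it is not heavy.

\begin{lemma}\label{lem-plain}
Let $x$ be plain.
\begin{itemize}
\item[(i)] $\nu(x)\le D-1+\tau(x)$ and $e(x)\le\tau(x)-1$.
\item[(ii)] If $x$ is poor, then $e(x)=0$, the hub $\hat x$ has $D$ neighbors, all in $C$, and the other two neighbors of the triple at $x$ are not adjacent to $\hat x$.
\item[(iii)] If $x$ sees a non-hub $y\notin N(\hat x)$, then $y\in N^*(x)$ and $x\in N^*(y)$.
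\end{itemize}
\end{lemma}
\begin{proof}
We have $\nu(x)=\lambda(x)+2\tau(x)$ and $\lambda(x)+\tau(x)\le D-1$, so (i) follows from \eqref{eq-basic}. If $\tau(x)=1$, equality holds throughout. Then $a(\hat x)=D$ and the union in \eqref{eq-union} is disjoint, which gives (ii). In (iii), $x$ and $y$ must have a link or a triple as a common neighbor.
\end{proof}

\begin{lemma}\label{lem-cluster}
There is a set $R_0$ of at most $3n_h$ poor vertices such that the other poor vertices induce in $F$ a disjoint union of at most $n_h$ complete graphs.
\end{lemma}
\begin{proof}
Let $P$ be the set of poor vertices, each of which has degree $2D$ in $F$. For each component of $F[P]$, color the rest of $F$ and apply Theorem~\ref{thm-Gallai}. It follows that every block of $F[P]$ is complete or an odd cycle. Choose a root in each component, and call the vertex of a block nearest to the root its {\em top}. Each vertex is a non-top vertex of at most one block.

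The poor neighbors of a hub form a clique of $F$. If there are at most three of them, put them into $R_0$. Otherwise they lie in one complete block; select this block and put its top into $R_0$. Then $|R_0|\le3n_h$, and each vertex of $P\setminus R_0$ is a non-top vertex of exactly one selected block. If two such vertices see each other, then one of them is a non-top vertex of the block containing both. That block is therefore selected, and neither vertex is its top. The lemma follows.
\end{proof}

We call the vertex sets of these complete graphs {\em clusters}. Vertices in different clusters do not see each other, and hence have different hubs. For a cluster $Q$ and $y\in C\setminus Q$, let $d_Q(y)$ be the number of vertices of $Q$ seen by $y$. We say that $y$ is {\em complete to} $Q$ if $d_Q(y)=|Q|$, and {\em mixed on} $Q$ if $0<d_Q(y)<|Q|$.

\begin{lemma}\label{lem-extend}
Let $\phi$ be a partial $L$-coloring of $F$ in which a cluster $Q$ is uncolored and all other vertices seen from $Q$ are colored. For $s\in Q$, put
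\[
\sigma(s)=\sum_{\alpha\in L(s)}\alpha-\sum_{z\in N_F(s)\setminus Q}\phi(z).
\]
Then $\phi$ extends to $Q$ if some vertex of $Q$ has at least $|Q|$ available colors, or if $\sigma$ is not constant on $Q$.
\end{lemma}
\begin{proof}
Each $s\in Q$ sees exactly $2D-|Q|+1$ vertices outside $Q$, so it has at least $|Q|-1$ available colors. If $\phi$ does not extend, then by Hall's theorem all vertices of $Q$ have the same set $M$ of available colors, and $|M|=|Q|-1$. The colors on $N_F(s)\setminus Q$ are then distinct members of $L(s)$. So $\sigma(s)$ is the sum of the members of $M$, for every $s\in Q$.
\end{proof}

\begin{lemma}\label{lem-excess}
Let $x,y\in C$ be distinct.
\begin{itemize}
\item[(i)] If $y$ is mixed on distinct clusters $Q_1,\dots,Q_j$, then $e(y)\ge\sum_{i=1}^j(d_{Q_i}(y)-1)$.
\item[(ii)] If $x$ and $y$ are complete to a cluster $Q$ and do not see each other, then $e(x)+e(y)\ge|Q|-1$.
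\end{itemize}
\end{lemma}
\begin{proof}
(i) Color all of $F$ except $y$ and $Q_1,\dots,Q_j$. If the inequality fails, then $y$ has at least $\sum_id_{Q_i}(y)-e(y)>j$ available colors. Since $y$ is mixed on $Q_i$, at most one color for $y$ makes $\sigma$ constant on $Q_i$. Avoid these colors and apply Lemma~\ref{lem-extend} to each $Q_i$. This colors $F$, a contradiction.

(ii) Suppose that $e(x)+e(y)\le|Q|-2$, and color $F-Q-\{x,y\}$. Fix $s\in Q$. It has a set $M$ of $|Q|+1$ available colors. The sets of available colors at $x$ and $y$ have sizes at least $|Q|-e(x)$ and $|Q|-e(y)$. So they are nonempty, and their sizes add up to more than $|M|$. Hence they intersect, or one of them contains a color outside $M$. Either way we can color $x$ and $y$ using at most one color of $M$. Now Lemma~\ref{lem-extend} gives a contradiction.
\end{proof}

We next describe the vertices that will be short of charge.

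\begin{definition}
A {\em leaf pair} of a plain vertex $x$ is a pair $\{s,s'\}$ of poor vertices such that $\{x,s,s'\}$ is the neighborhood of a triple. We call $s$ and $s'$ {\em leaves} of $x$. Let $\ell(x)$ be the number of leaf pairs of $x$, and let $t_Q(x)$ be the number of those contained in a cluster $Q$. The {\em deficit} of $x$ is
\[
f(x)=\begin{cases}
1/6&\text{if $x$ is poor and $\ell(x)=1$,}\\
1/4&\text{if $x$ is not poor and $\ell(x)=\tau(x)-1$,}\\
1/2&\text{if $x$ is not poor and $\ell(x)=\tau(x)$,}\\
0&\text{otherwise.}
\end{cases}
\]
We call $x$ {\em needy} if $f(x)>0$. A cluster $Q$ is {\em thin} for a non-poor plain vertex $x$ if $d_Q(x)=2t_Q(x)>0$. Let $\ell_1(x)$ be the sum of $t_Q(x)$ over these clusters.
\end{definition}

A poor vertex is adjacent to only one triple. Hence the leaf pairs of $x$ are disjoint, and each poor vertex is a leaf of at most one non-poor vertex. A leaf pair that avoids $R_0$ lies in a single cluster. Choose a vertex $r_Q$ in each cluster $Q$, and let $R$ consist of $R_0$ and these vertices.

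\begin{definition}
A needy vertex $x$ is {\em exceptional} if
\begin{itemize}
\item[(a)] $x$ or one of its leaves lies in $R$,
\end{itemize}
or if (a) fails, $x$ is not poor, and one of the following holds:
\begin{itemize}
\item[(b)] $t_Q(x)>|Q|/20$ for some cluster $Q$;
\item[(c)] the clusters to which $x$ is complete, with one largest omitted, have more than $e(x)$ vertices in total;
\item[(d)] $2\ell_1(x)>e(x)$.
\end{itemize}
All other needy vertices are {\em regular}.
\end{definition}

The next lemma limits how vertices of higher degree attach to cliques of vertices of minimum degree. It is in the spirit of arguments for critical graphs in \cite{KS,KR}. The digraph in its proof is modeled on one of Kostochka and Yancey \cite{KY}.

\begin{lemma}\label{lem-exc}
There are at most $26n_h$ exceptional vertices.
\end{lemma}
\begin{proof}
As $|R|\le4n_h$, at most $12n_h$ vertices have type (a). The numbers $t_Q(x)$ for non-poor $x$ add up to at most $|Q|/2$, so at most $10n_h$ vertices have type (b).

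For the other two types we use the following fact.
\begin{quote}
$(*)$ Suppose that each of more than $n_h$ objects is associated with at least one cluster. Then some nonempty set $S$ of objects has a perfect matching, along the associations, with the set $\Gamma(S)$ of all clusters associated with its members.
\end{quote}
To see this, take a minimal nonempty $S$ with $|\Gamma(S)|\le|S|$. Minimality gives $|\Gamma(S)|=|S|$ and Hall's condition.

\medskip
{\em At most $n_h$ vertices have type (c).} Otherwise, associate each of them with the clusters to which it is complete. Take $S$ from $(*)$, and let $x_Q\in S$ be matched with $Q\in\Gamma(S)$. Let $U$ be the union of $S$ and the clusters in $\Gamma(S)$, and color $F-U$.

Direct the edges of $F[U]$ as follows. Edges inside $S$ get both directions. Each cluster becomes a transitive tournament. Edges between $x_Q$ and $Q$ point to $Q$, and all other edges between $S$ and clusters point to $S$. Every vertex $v\in U$ has out-degree less than $d_{F[U]}(v)-e(v)$. For $v\in Q$ this holds because of the arc from $x_Q$, and for $v\in S$ it holds by (c). On the other hand, $v$ has at least $d_{F[U]}(v)-e(v)$ available colors.

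We show by induction that every $U'\subseteq U$ induces a digraph with a kernel. Suppose that some $x_Q\in U'$ has $Q\cap U'=\emptyset$. Then every vertex of $U'$ seen by $x_Q$ has an arc to $x_Q$. Delete $x_Q$ and these vertices, take a kernel of the rest, and add $x_Q$. If there is no such $x_Q$, then the sinks of the nonempty tournaments $Q\cap U'$ form a kernel. So Theorem~\ref{thm-kernel} completes a coloring of $F$, a contradiction.

\medskip
{\em At most $3n_h$ vertices have type (d).} Otherwise, we can form more than $n_h$ disjoint pairs of them, each pair having a common hub. Associate a pair with every cluster that is thin for one of its members, and apply $(*)$. We obtain a nonempty family $\mathcal Q$ of clusters and disjoint pairs $\{x_Q,x'_Q\}$ for $Q\in\mathcal Q$, where $Q$ is thin for $x_Q$. Let $X$ be the union of these pairs. Every cluster that is thin for a vertex of $X$ belongs to $\mathcal Q$.

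Let $s_Q\in Q$ be a leaf of $x_Q$, and let $Z=\bigcup_{Q\in\mathcal Q}\{s_Q,r_Q\}$. The vertex $x_Q$ sees $s_Q$. It does not see $r_Q$, because $Q$ is thin for $x_Q$ and (a) fails.

Color all of $F$ except $X$ and the clusters in $\mathcal Q$. Then color $X$ in an order in which each $x_Q$ precedes $x'_Q$, with one extra requirement for each $Q\in\mathcal Q$: the last vertex of $X$ that sees exactly one of $s_Q,r_Q$ must avoid the one color that would give $\sigma(s_Q)=\sigma(r_Q)$.

When we reach $z\in X$, it has at most one extra requirement for each vertex of $Z$ that it sees. So it suffices to show that $z$ sees more than $e(z)$ uncolored vertices outside $Z$. The $2\ell_1(z)$ leaves of $z$ in its thin clusters are uncolored. If $z=x'_Q$, none of them lies in $Z$. If $z=x_Q$, only $s_Q$ lies in $Z$, and $z$ also sees the uncolored vertex $x'_Q$. In both cases we have found $2\ell_1(z)>e(z)$ vertices. Thus $X$ can be colored, and Lemma~\ref{lem-extend} completes a coloring of $F$, a contradiction.
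\end{proof}

\begin{lemma}\label{lem-reg}
Let $x$ be regular and not poor. Then $x$ is complete to some cluster. If $Q$ is a largest such cluster and $t=t_Q(x)$, then
\begin{itemize}
\item[(i)] $t\ge1$ and $e(x)\le5t\le|Q|/4$;
\item[(ii)] $f(x)/t\le\frac14$, and $f(x)/t\le\frac16$ if $e(x)\ge11$;
\item[(iii)] $d_{Q'}(x)\le e(x)+1$ for every cluster $Q'\ne Q$.
\end{itemize}
\end{lemma}
\begin{proof}
We omit the argument $x$. By Lemma~\ref{lem-plain}(i) we have $\tau\ge2$, $\ell\ge1$ and $e\le\ell$. If $f=\frac12$, then moreover $\ell\ge2$ and $e\le\ell-1$.

Since (a) fails, every leaf pair of $x$ lies in a cluster, and $x$ is mixed on each of its thin clusters. Let $\ell_2$ count the leaf pairs in the other clusters on which $x$ is mixed. A thin cluster $Q'$ has $d_{Q'}-1\ge t_{Q'}$, and each of these other clusters has $d_{Q'}-1\ge2t_{Q'}$. So Lemma~\ref{lem-excess}(i) gives $\ell_1+2\ell_2\le e$. Since (d) fails, $2\ell_1\le e$. Hence $\ell_1+\ell_2\le\frac34e<\ell$, and so $Q$ exists.

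Since (b) and (c) fail, at most $e/20$ leaf pairs lie in clusters other than $Q$ to which $x$ is complete. Therefore
\[
t\ge\ell-\tfrac45e\ge\ell/5.
\]
Together with the failure of (b), this gives (i). If $f=\frac12$, then $t\ge(\ell+4)/5>1$, so $t\ge2$. If $e\ge11$, then $t\ge3$ by (i). This proves (ii). Part (iii) follows from Lemma~\ref{lem-excess}(i) if $x$ is mixed on $Q'$, and from the failure of (c) if $x$ is complete to $Q'$.
\end{proof}

For a regular vertex $x$, let $Q(x)$ be the cluster containing $x$ if $x$ is poor, and a fixed cluster $Q$ as in Lemma~\ref{lem-reg} otherwise. In the first case the leaf pair of $x$ also lies in $Q(x)$.

A {\em request} $(x,\{s,s'\})$ consists of a regular vertex $x$ and a leaf pair $\{s,s'\}\subseteq Q(x)$ of $x$. We say that it lies {\em in} $Q(x)$. Its {\em rate} is $r(x)=f(x)/t_{Q(x)}(x)$, so the rates of the requests of $x$ add up to $f(x)$. By Lemma~\ref{lem-plain}(ii), the hubs $\hat x,\hat s,\hat s'$ are distinct. Each vertex $y\in N(\hat s)\cup N(\hat s')$ {\em owes} this request the nonnegative amount
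\begin{equation}\label{eq-owe}
r(x)\bigl(|N(y)\cap\{\hat s,\hat s'\}|-|\{y\}\cap N^*(x)|\bigr).
\end{equation}
By Lemma~\ref{lem-plain}, the total owed to the request is at least
\begin{equation}\label{eq-income}
r(x)(2D-\nu(x))\ge r(x)(D-\tau(x)).
\end{equation}
Let $\pi(y)$ be the total that $y$ owes to all requests. The graph $H_m$ is the model for this definition: there the sets $X_i$ play the role of needy vertices, and the sets $Y_i$ pay for them.

\begin{lemma}\label{lem-pay}
Every $y\in C$ has $\pi(y)\le k(y)D/3$. If $y$ is not a hub, then
\[
\pi(y)\le\tfrac12e(y)+1\ \text{ when }k(y)=1,\qquad
\pi(y)\le\tfrac12\nu(y)+5\ \text{ when }k(y)=2.
\]
\end{lemma}
\begin{proof}
A triple with three poor neighbors gives rise to at most three requests, each of rate $\frac16$. Any other triple gives rise to at most one request, of rate at most $\frac14$. So the requests having a given vertex in their leaf pair have total rate at most $\frac13$. The requests involving a given vertex in any role have total rate at most $\frac12$.

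Let $\pi_Q$ be the amount that $y$ owes to the requests in $Q$, and let $p_Q$ be the number of $s\in Q$ with $\hat s\in N(y)$. Then
\begin{equation}\label{eq-third}
\pi_Q\le p_Q/3.
\end{equation}
Summing over $Q$ gives the first assertion.

Now let $y$ be a non-hub with $k(y)\in\{1,2\}$, and write $e=e(y)$ and $\nu=\nu(y)$. By \eqref{eq-basic}, $e\le\nu$. Call a request {\em active} if $y$ owes it a positive amount, and call a cluster active if an active request lies in it. There are at most $k(y)$ active clusters. If $Q$ is active and $y$ is not mixed on $Q$, then $y$ sees all of $Q\setminus\{y\}$. An active cluster $Q$ is of one of three kinds.

\begin{itemize}
\item[(A)] {\em The vertex $y$ is mixed on $Q$.} Then $\pi_Q\le d_Q(y)/3\le(e+1)/3$, by \eqref{eq-third} and Lemma~\ref{lem-excess}(i).

\item[(B)] {\em The vertex $y$ is not mixed on $Q$, and does not see $x$ for some active request $(x,\{s,s'\})$ in $Q$.} Here $x\ne y$ by Lemma~\ref{lem-plain}(ii). Each of $x,y$ sees all vertices of $Q$ other than itself, so neither lies in $Q$. Lemmas~\ref{lem-excess}(ii) and~\ref{lem-reg}(i) give $e+1\ge\frac34|Q|$. Hence $\pi_Q\le|Q|/3\le\frac49(e+1)$.

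\item[(C)] {\em The vertex $y$ is not mixed on $Q$, and sees $x$ for every active request $(x,\{s,s'\})$ in $Q$.} Consider such a request. If $y$ were adjacent to only one of $\hat x,\hat s,\hat s'$, that hub would be $\hat s$ or $\hat s'$. Then $y\in N^*(x)$ by Lemma~\ref{lem-plain}(iii), and \eqref{eq-owe} would be zero. So $k(y)=2$, and $y$ is adjacent to exactly two of these hubs. Let $z\in\{x,s,s'\}$ be the vertex whose hub is not adjacent to $y$. By Lemma~\ref{lem-plain}(iii), $z\in N^*(y)$ and $y\in N^*(z)$. Whether or not $z=x$, the amount \eqref{eq-owe} is at most $r(x)$. Grouping the requests according to $z$ gives $\pi_Q\le\nu/2$.
\end{itemize}

Kind (C) does not occur when $k(y)=1$, so that case is finished. Let $k(y)=2$. Each active cluster has $\pi_Q\le\nu/2+1$. By \eqref{eq-third}, we may therefore assume that there are two active clusters $Q,Q'$ and that $p_Q,p_{Q'}\ge12$. If both are of kind (A), then Lemma~\ref{lem-excess}(i) gives $\pi(y)\le(e+2)/3$, as required. Otherwise it suffices to show that a cluster not of kind (A), say $Q$, has $\pi_Q\le(\nu+1)/6$, since then $\pi(y)\le(\nu+1)/2$.

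Name the hub neighbors of $y$ as $u$ and $u'$, where $u$ has a neighbor in $Q$ and $u'$ has a neighbor in $Q'$. Then $u'$ has no neighbor in $Q$, and has exactly $p_{Q'}$ neighbors in $Q'$. Let $(x,\{s,s'\})$ be an active request in $Q$. We may assume that $\hat s=u$ and $\hat s'\notin N(y)$, so $y$ owes at most $r(x)$. If $x$ were poor, then $x\in Q$ and $\hat x\notin\{u,u'\}$. This would give $y\in N^*(x)$, and the request would not be active. So $x$ is not poor, and the active requests in $Q$ have disjoint leaf pairs.

If $Q$ is of kind (B), it follows that $\pi_Q\le\frac14\cdot\frac12|Q|\le(e+1)/6$.

If $Q$ is of kind (C), then each active request in $Q$ has $\hat x=u'$, so $d_{Q'}(x)\ge12$. Lemma~\ref{lem-reg} gives $e(x)\ge11$ and $r(x)\le\frac16$. The vertices $s'$ of these requests are distinct members of $N^*(y)$, so $\pi_Q\le\nu/6$.
\end{proof}

\bigskip
\noindent{\bf Discharging Rules}

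\medskip
\noindent Every edge starts with charge 1, and every vertex with charge 0. A bank supplies some additional charge.

\medskip
\noindent{\bf R1}: If an end of an edge is a non-hub in $W$, that end takes the charge of the edge. Any other edge is treated as follows. If exactly one end is a hub, the other end takes 1. If neither end is a hub and exactly one is heavy, the heavy end takes $\frac14$ and the other end takes $\frac34$. In the remaining cases each end takes $\frac12$.

\medskip
\noindent{\bf R2}: A non-hub $w\in W$ with $d(w)\ge4$ sends $1-\frac2{d(w)}$ to each neighbor. A triple with three poor neighbors sends $\frac13$ to each. Any other triple sends $\frac12$ to each poor neighbor and, if it has at most one poor neighbor, $\frac14$ to each remaining neighbor.

\medskip
\noindent{\bf R3}: The bank gives 2 to each hub. It gives each non-hub in $C$ the amount $\frac{30}D$ for every neighbor that is not a link.

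\medskip
\noindent{\bf R4}: The bank gives $\frac{\lambda(v)}{2D}$ to each $v\in C$, and a further $\frac12$ to each exceptional vertex.

\medskip
\noindent{\bf R5}: For each request $(x,\{s,s'\})$, each $y\in N(\hat s)\cup N(\hat s')$ sends to $x$ the amount \eqref{eq-owe} divided by $D$.

\bigskip

Let $ch_1$ be the charge after R1--R3, and let $ch_2$ be the final charge. By Lemma~\ref{lem-count}, the bank spends at most $2n_h+360|C|/D\le552|C|/D$ in R3. By Lemma~\ref{lem-exc}, it spends at most $n_2/D+13n_h$ in R4. Therefore
\begin{align}
\sum_{v\in V}(ch_1(v)-2)&\le-\rho+\frac{552|C|}D,\label{eq-total1}\\
\sum_{v\in V}(ch_2(v)-2)&\le-\rho+\frac{n_2+1800|C|}D.\label{eq-total2}
\end{align}

Every $w\in W$ has $ch_1(w)=ch_2(w)\ge2$. A hub $v\in C$ has $ch_1(v)\ge2+k(v)/2$. A heavy non-hub $v\in C$ takes 1 from each edge to a hub, and at least $\frac14$ from each of its at least 12 edges to $C$. Hence $ch_1(v)\ge3+k(v)/3$.

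Now let $v\in C$ be non-heavy, and let $\theta(v)$ be the charge it receives from triples. Consider a neighbor $w$ counted by $\mu(v)$. Through R1 and R2, $w$ accounts for at least $\frac12$ of the charge of $v$, and for at least $\frac34$ if $w$ is heavy. As $a(w)<D/8$, adding the $\frac{30}D$ from R3 gives at least $\frac12+\frac{2a(w)}D$ in both cases. Omitting the argument $v$, we obtain
\begin{equation}\label{eq-ch1}
ch_1(v)\ge k+\frac{2(\nu-\lambda)}D+\frac\mu2+\theta+\frac{5(k+\tau)}D.
\end{equation}

\begin{claim}\label{claim-links}
$n_2\ge\eta D|C|/16$.
\end{claim}
\begin{proof}
For $v\in C$, let $g(v)=ch_1(v)-2+2\lambda(v)/D$. Hubs have $g(v)\ge0$, and the other heavy vertices have $g(v)\ge1$. If $v$ is not heavy, then \eqref{eq-ch1} and \eqref{eq-basic} give
\[
g(v)\ge k(v)-2+2\nu(v)/D\ge\nu(v)/D.
\]
In this case $g(v)\ge1$ unless $k(v)=2$, since $k(v)\le1$ forces $\nu(v)\ge D$.

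So $g$ is nonnegative, and is at least $\eta$ on the non-hubs outside $Y$. By Lemmas~\ref{lem-count} and~\ref{lem-light}, there are at least $|C|/3$ such vertices. Since $\rho>0$ and $\sum_{v\in C}\lambda(v)=2n_2$, inequality \eqref{eq-total1} gives
\[
\frac{\eta|C|}3\le\sum_{v\in C}g(v)\le\frac{4n_2+552|C|}D.
\]
The claim follows because $552\le\eta D/12$.
\end{proof}

We now check that $ch_2(v)\ge2$ for every $v\in C$. In R5, $v$ sends out $\pi(v)/D$, which is at most $k(v)/3$ by Lemma~\ref{lem-pay}. So heavy vertices end with at least 2. Let $v$ be non-heavy. By \eqref{eq-ch1}, its charge after receiving $\frac\lambda{2D}$ in R4 is at least
\[
k+\frac\nu{2D}+\frac\mu2+\theta+\frac{5(k+\tau)}D.
\]

(1) If $k\ge3$, then $ch_2(v)\ge k-\frac k3\ge2$.

\medskip
(2) If $k=2$, then $v$ sends out at most $\frac\nu{2D}+\frac5D$ by Lemma~\ref{lem-pay}, so $ch_2(v)\ge2$.

\medskip
(3) If $k=0$, then $v$ sends out nothing. By \eqref{eq-basic} we have $\nu-\lambda\ge D$, so \eqref{eq-ch1} gives $ch_2(v)\ge2$.

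\medskip
(4) If $k=1$, then $\nu\ge D+e$ by \eqref{eq-basic}, and $v$ sends out at most $\frac e{2D}+\frac1D$. Thus it retains at least
\[
\frac32+\frac\mu2+\theta+\frac{5\tau}D.
\]
This is enough if $\mu\ge1$. Otherwise $v$ is plain, and R2 gives $\theta\ge\frac12-f(v)$.
\begin{itemize}
\item If $v$ is not needy, then $f(v)=0$ and we are done.
\item If $v$ is exceptional, it receives a further $\frac12\ge f(v)$ in R4.
\item If $v$ is regular, then by \eqref{eq-income} it receives at least $f(v)(1-\frac\tau D)\ge f(v)-\frac\tau{2D}$ in R5.
\end{itemize}
In each case $ch_2(v)\ge2$.

\medskip
Hence the left side of \eqref{eq-total2} is nonnegative. Using Claim~\ref{claim-links}, then \eqref{eq-rho}, and finally $D\ge2c$, we get
\[
D\rho\le n_2+1800|C|\le n_2\Bigl(1+\frac KD\Bigr)<2c\rho\Bigl(1+\frac KD\Bigr)\le(2c+K)\rho.
\]
This contradicts $D\ge2c+K$, and Theorem~\ref{main-thm} is proved.\qed

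\section{Remark on a condition for $G^2$ to be $(2\Delta(G)-1)$-degenerate}\label{sec-deg}

Inequality \eqref{eq-union} alone yields an explicit bound on $h(c)$.

\begin{proof}[Proof of Theorem~\ref{thm-deg}]
Let $D=\Delta(G)$ and $q=2-\frac1{2c}$. Since $D\ge8c-2=4cq$, we have $D\ge14$ and $\frac qD\le1-\frac q2$. Suppose that $G^2[C]$ has minimum degree at least $2D$ for some nonempty set $C$. Delete edges and vertices as in Section~\ref{sec-main}, and define $W$ and $a(w)$ as there.

Give each edge charge 1. Each $w\in W$ takes $q/d(w)$ from each of its edges. Each $w\in C$ with $a(w)\ge4$ takes $q/a(w)<\frac12$ from each of its $a(w)$ edges to $C$. All these vertices now have charge $q$. Call the other vertices {\em small}. What is left on an edge is shared equally among its small ends, if it has any.

We claim that a small vertex $v$ gets at least $\frac{q\,a(w)}{2D}$ from each edge $vw$.
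\begin{itemize}
\item If $a(w)=1$, it gets at least $1-\frac q2\ge\frac qD$.
\item If $a(w)\in\{2,3\}$, it gets at least $\frac13\ge\frac3D$.
\item If $a(w)\ge4$, it gets at least $1-q/a(w)$. The function $1-\frac qt-\frac{qt}{2D}$ is concave for $t>0$ and is nonnegative at $t=4$ and at $t=D$. So it is nonnegative at $t=a(w)$.
\end{itemize}
By \eqref{eq-union}, $v$ gets at least $q$ in total. Hence the subgraph under consideration has average degree at least $2q=4-\frac1c$, a contradiction.

For the second statement, let $D=8c-3$, and let $G$ be obtained from $K_{D+1}$ by subdividing every edge once. Then $G^2$ is $2D$-regular. If every edge gives $\frac2{D+2}$ to its end of degree $D$ and the rest to its other end, then every vertex gets $\frac{2D}{D+2}$. As in Section~\ref{sec-con},
\[
\mad(G)=\frac{4D}{D+2}=4-\frac8{8c-1}<4-\frac1c.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

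\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, {\em Combinatorica} 12 (1992), 125--134.

\bibitem{BLP1} M. Bonamy, B. L\'ev\^eque and A. Pinlou, 2-distance coloring of sparse graphs, {\em J. Graph Theory} 77 (2014), 190--218.

\bibitem{BLP2} M. Bonamy, B. L\'ev\^eque and A. Pinlou, List coloring the square of sparse graphs with large degree, arXiv:1308.4197.

\bibitem{Borodin} O. V. Borodin, Criterion of chromaticity of a degree prescription, {\em Abstracts of IV All-Union Conf. on Theoretical Cybernetics} (1977), 127--128.

\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall, List edge and list total colourings of multigraphs, {\em J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{Charpentier} C. Charpentier, 2-distance coloring of not-so-sparse graphs, manuscript, 2014.

\bibitem{Cranston} D. W. Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems), arXiv:2210.05915.

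\bibitem{CY} D. W. Cranston and G. Yu, Cliques in squares of graphs with maximum average degree less than 4, arXiv:2305.11763.

\bibitem{ERT} P. Erd\H os, A. L. Rubin and H. Taylor, Choosability in graphs, {\em Congr. Numer.} 26 (1979), 125--157.

\bibitem{HKP} H. Hocquard, S.-J. Kim and T. Pierron, Coloring squares of graphs with mad constraints, arXiv:1902.08135.

\bibitem{KelP} T. Kelly and L. Postle, A local epsilon version of Reed's Conjecture, {\em J. Combin. Theory Ser. B} 141 (2020), 181--222; arXiv:1911.02672.

\bibitem{KR} H. A. Kierstead and L. Rabern, Improved lower bounds on the number of edges in list critical and online list critical graphs, arXiv:1406.7355.

\bibitem{KYY} H. A. Kierstead, D. Yang and J. Yi, On coloring numbers of graph powers, arXiv:1907.10962.

\bibitem{KP} S.-J. Kim and B. Park, Coloring the squares of graphs whose maximum average degrees are less than 4, arXiv:1506.04401.

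\bibitem{KS} A. V. Kostochka and M. Stiebitz, A new lower bound on the number of edges in colour-critical graphs and hypergraphs, {\em J. Combin. Theory Ser. B} 87 (2003), 374--402.

\bibitem{KY} A. V. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, arXiv:1209.1050.

\bibitem{Yancey} M. Yancey, Coloring the square of a sparse graph $G$ with almost $\Delta(G)$ colors, arXiv:1502.03132.

\end{thebibliography}
\end{document}
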